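\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Geo}{\operatorname{Geo}}
\newcommand{\kl}{\operatorname{kl}}

\title{Pure Differentially Private Sparse Histograms\\ with Sharp Error in Optimal Deterministic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study pure $\eps$-differentially private histograms of $n$ records over a domain of size $d\ge n$, where neighboring datasets differ by replacing one record. Kerschbaum, Lee and Wu obtain $\ell_\infty$ error $O(\eps^{-1}\ln d)$ in deterministic time $O(n)$. With $\kappa=\eps n/\ln(2d)$ and $\eps\le1$, we give a Word-RAM algorithm that runs in deterministic time $O(\min\{n,\eps n+\kappa^2\})$, and we prove that this is optimal. The algorithm makes one pass, stores $O(\kappa)$ words and reports $O(\kappa)$ nonzero counts. It also attains the optimal leading constant of the error, which we determine. As $\kappa\to\infty$, the minimax error is asymptotic to $(\sqrt{\ln(d/\kappa)}+\sqrt{\ln\kappa})^2/\eps$ for outputs of this sparsity when $d\ge\kappa^{3/2}$, and to $(\sqrt{\ln d}+\sqrt{\ln\kappa})^2/(2\eps)$ for unrestricted outputs. The upper bounds come from an exactly sampled release with unequal noise rates in the two directions. The lower bounds come from a level-crossing argument that is stronger than the usual packing bound.
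\end{abstract}

\section{Introduction}

Differential privacy \cite{DMNS} limits how much one participant can affect the distribution of a published statistic. We consider the histogram: each of $n$ participants holds an element of $[d]$, and $h_i$ counts those who hold $i$. The task is to publish an estimate $\tilde h$ with small $\|\tilde h-h\|_\infty$. The Laplace mechanism has expected error about $2\eps^{-1}\ln d$, and packing arguments show that this order is necessary \cite{HT,BBKN}.

\paragraph{Finite Machines and Large Domains.}
Implementations of the Laplace mechanism can leak through rounding \cite{Mironov} and through running time \cite{Jin}. They also touch all $d$ coordinates, which is infeasible when the elements are strings. Balcer and Vadhan \cite{BV} therefore asked for sparse outputs, computed with integer arithmetic within a strict time bound, and achieved time $\tilde O(n^2)$. Kerschbaum, Lee and Wu \cite{KLW} reduced this to $O(n)$, the best bound we know of.

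\paragraph{What Linear Time Leaves Open.}
The algorithm of \cite{KLW} reads every record, stores the whole histogram and publishes $\Theta(n)$ counts. Yet only about
\[
\kappa=\frac{\eps n}{\ln(2d)}
\]
elements can have a frequency above the error level. Moreover, its error is optimal only up to an unspecified constant factor, which acts just like a multiplier on the privacy budget.

\begin{quote}
\textit{\underline{Research Question}: What are the optimal running time and the optimal leading constant of the error for pure private histograms, and can one algorithm attain both?}
\end{quote}

\subsection{Our Contributions}

We answer this question for $d\ge n$ and $\eps\le1$, in the machine model and under the neighboring relation of \cite{BV,KLW}.

\paragraph{Histogram Construction.}
Our first result strengthens the main theorem of \cite{KLW} in running time, memory, sparsity and error at once (Table~\ref{tab}).

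\begin{theorem}[Sparse Histogram, informal version of Theorem~\ref{thm:main}]\label{thm:informal}
Fix $\eta>0$ and let $\kappa\ge1$. There is an $\eps$-DP algorithm that runs in deterministic time $O(\min\{n,\eps n+\kappa^2\})$, makes one pass using $O(\kappa)$ words, and outputs $\tilde h$ with
\[
\|\tilde h\|_0=O(\kappa),\qquad \E\|\tilde h-h\|_\infty\le\frac{(1+\eta)H+O(1)}{\eps}.
\]
Here $\ln d\le H\le2\ln d$, and $H=(\sqrt{\ln(d/\kappa)}+\sqrt{\ln\kappa})^2$ whenever $d\ge\kappa^{3/2}$.
\end{theorem}

The time is always $O(n)$. It is $o(n)$ when $\eps=o(1)$ and $\eps\sqrt n=o(\ln d)$. The formal theorem also allows any failure probability $\beta$, whereas \cite{KLW} treats inverse-polynomial $\beta$.

\begin{table}[t]
\centering\small
\begin{tabular}{lcccc}
\toprule
 & $\ell_\infty$ error & Deterministic time & Words & Nonzeros\\
\midrule
Balcer--Vadhan \cite{BV} & $O(\eps^{-1}\ln d)$ & $\tilde O(n^2)$ & $\Omega(n)$ & $O(n)$\\
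Lebeda--T\v etek \cite{LT} & $O(\eps^{-1}\ln d)$ & --- & $O(\kappa)$ & $O(\kappa)$\\
Kerschbaum--Lee--Wu \cite{KLW} & $O(\eps^{-1}\ln d)$ & $O(n)$ & $\Theta(n)$ & $O(n)$\\
Theorem~\ref{thm:informal} & $(1+\eta)H/\eps$ & $O(\min\{n,\eps n+\kappa^2\})$ & $O(\kappa)$ & $O(\kappa)$\\
Theorem~\ref{thm:informal-lb} & $(1-\eta)H/\eps$ & $\Omega(\min\{n,\eps n+\kappa^2\})$ & $\Omega(\kappa)$ & $\Omega(\kappa)$\\
\bottomrule
\end{tabular}
\caption{Pure DP sparse histograms for large $\kappa$, with $d\ge\kappa^{3/2}$ and $\Theta(\log d)$-bit words. The error lower bound is for $O(\kappa)$-sparse outputs, and the memory lower bound is for one pass. The row for \cite{LT} takes $\kappa$ counters; that work uses Laplace noise and has no strict linear-time release.}
\label{tab}
\end{table}

\paragraph{Matching Lower Bounds.}
None of these guarantees can be improved.

\begin{theorem}[Lower Bounds, informal version of Theorems~\ref{thm:lb-error} and~\ref{thm:lb-time}]\label{thm:informal-lb}
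Fix $\eta>0$ and let $\kappa$ be large. An $\eps$-DP algorithm whose outputs have at most $s\le d/4$ nonzero entries has expected error at least $(1-\eta)(\sqrt{\ln(d/s)}+\sqrt{\ln\kappa})^2/\eps$ on some dataset. An $\eps$-DP algorithm with expected error $O(\eps^{-1}\ln d)$ must read $\Omega(\min\{n,\eps n+\kappa^2\})$ records and report $\Omega(\kappa)$ counts in the worst case. In one pass it needs $\Omega(\kappa\ln(d/\kappa))$ bits.
\end{theorem}

Our algorithm can also add one public offset to all $d$ estimates, which costs one more word. In that form it is optimal among all mechanisms, however slow or dense.

\begin{corollary}[Minimax Error; from Theorems~\ref{thm:main} and~\ref{thm:lb-error}]
Uniformly over $d\ge n$ and $\eps\le1$, as $\kappa\to\infty$,
\[
\inf_{\eps\text{-DP }\cM}\ \max_{\text{datasets}}\ \E\|\tilde h-h\|_\infty=(1+o(1))\,\frac{(\sqrt{\ln d}+\sqrt{\ln\kappa})^2}{2\eps}.
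\]
\end{corollary}

Thus the Laplace mechanism is asymptotically optimal when $\kappa=d^{1-o(1)}$, and it loses a factor of $4$ when $\kappa=d^{o(1)}$. In the first regime the standard packing bound $\ln d/(2\eps)$ is too small by a factor of $4$.

\paragraph{Scope.}
We do not determine the constant for sparse outputs when $d<\kappa^{3/2}$; there our bounds are within a factor $2+o(1)$. We do not treat $d<n$ or $\eps>1$, and we do not improve the circuit construction of \cite{KLW}.

\paragraph{Technical Overview.}
\emph{Algorithm.} We subsample the records and summarize the sample by a Misra--Gries sketch with $k=\Theta(\kappa)$ counters. A shift of the counters makes the sketch exactly as sensitive as a histogram: a replacement raises at most one entry and lowers at most one, each by $1$. We then release the sketch using the padding idea of \cite{KLW}, with three changes. First, the two directions of change get separate shares $\phi\eps$ and $(1-\phi)\eps$ of the budget. This gives error
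\[
\frac{\ln(d/\kappa)}{\phi\eps}+\frac{\ln\kappa}{(1-\phi)\eps},
\]
whose minimum over $\phi$ is $H/\eps$. Second, a count influences its selection only below the threshold, and its reported value only above it, so one share pays for both. Third, with only $k$ counts to perturb, there is time to generate all noise exactly by flipping coins. No distribution is approximated.

\emph{Lower bound.} Take a dataset whose frequencies occupy several evenly spaced levels. An accurate output reports few elements of the bottom level and all of the top level. So at some pair of adjacent levels it reports half of the upper one and omits half of the lower one. We move a few reported elements down to the bottom and a few omitted elements up to the top. The same replacements perform both moves, but the improbabilities of the two resulting mistakes multiply. This forces the tradeoff displayed above, with $\phi$ set by the crossing level.

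\paragraph{Organization.}
Section~\ref{sec:problem} fixes the model and Section~\ref{sec:prelim} collects tools. Section~\ref{sec:alg} presents the algorithm and Section~\ref{sec:lb} the lower bounds. Appendix~\ref{app:proofs} proves the lemmas of Section~\ref{sec:alg}. Appendix~\ref{app:related} discusses related work and the origins of our tools.

\section{Problem Description}\label{sec:problem}

\paragraph{Notation.}
We write $[d]=\{1,\dots,d\}$ and $z_+=\max\{z,0\}$. The $i$th unit vector is $e_i$, and $1_S$ is the indicator vector of $S$. Inequalities between distributions are meant for every event.

\paragraph{Computational Model.}
We use the Word-RAM with unit-cost arithmetic and uniformly random words. All parameters fit in $O(1)$ words. The records lie in a read-only array, which does not count as memory. The output is the sorted list of its nonzero entries. A \emph{deterministic} time bound holds for every input and every outcome of the random bits. By idling until the bound, the algorithm makes its running time constant. Its random bits, including the positions it samples, are secret.

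\paragraph{Privacy Guarantee.}
Datasets in $[d]^n$ are \emph{neighbors} if they differ in one position. An algorithm is $\eps$-DP if its output laws $\mu,\mu'$ on any neighbors satisfy $\mu\le e^\eps\mu'$. For datasets differing in $j$ positions this gives \emph{group privacy}: $\mu\le e^{j\eps}\mu'$.

\paragraph{Utility Guarantee.}
The \emph{error} is $\|\tilde h-h\|_\infty$. Upper bounds on its expectation or its tail are required on every dataset.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probability Distributions}

We write $X\sim\Geo(\rho)$ if $\Pr[X\ge j]=\rho^j$ for all $j\in\N$. Such an $X$ counts the tails before the first head of a coin with tail probability $\rho$. For real $z\ge0$ we have $\Pr[X>z]\le\rho^z$.

\begin{fact}[Bounded differences \cite{McD}]\label{fact:mcd}
If $W$ is a function of $m$ independent variables and changing one of them changes $W$ by at most $B$, then $\Pr[W\ge\E W+z]\le\exp(-2z^2/(mB^2))$ for $z\ge0$.
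\end{fact}

Comparison with a binomial variable gives the following consequence.

\begin{fact}\label{fact:trials}
If each of $N$ trials succeeds with probability at least $3/4$ given the past, then fewer than $N/4$ succeed with probability at most $e^{-N/2}$.
\end{fact}

\subsection{Hashing and Sketching}

\begin{fact}[Multiply-shift \cite{DHKP}]\label{fact:hash}
Let $1\le\ell\le w$ and let $z$ be a uniform odd integer in $[0,2^w)$. Two distinct integers in $[0,2^w)$ collide under $y\mapsto\lfloor(zy\bmod2^w)/2^{w-\ell}\rfloor$ with probability at most $2^{1-\ell}$.
\end{fact}

The \emph{Misra--Gries sketch} \cite{MG} with $k$ counters keeps a vector $c$ and an integer $\Delta$, both initially zero. On element $y$ it adds $e_y$ to $c$. If $c$ then has $k+1$ nonzero entries, it subtracts $1$ from each of them and increments $\Delta$. After a stream of length at most $m$ with histogram $f$,
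\begin{equation}\label{eq:mg}
(k+1)\Delta\le m,\qquad f_i-\Delta\le c_i\le f_i,
\end{equation}
because each subtraction round removes one unit from each of $k+1$ distinct elements.

\section{Differentially Private Sparse Histograms}\label{sec:alg}

\begin{theorem}[Sparse Histogram]\label{thm:main}
Fix a rational $\eta\in(0,1]$. Let $d\ge n\ge2$, let $\eps\in(0,1]$ be rational, and let $\beta=2^{-\lambda}$ for an integer $\lambda\ge1$. Put $\Lambda=\ln(d/\beta)$ and $\kappa=\eps n/\Lambda$, assume $\kappa\ge1$, and define
\[
H=\begin{cases}\bigl(\sqrt{\ln(d/\kappa)}+\sqrt{\ln\kappa}\bigr)^2&\text{if }d\ge\kappa^{3/2},\\ 2\ln d&\text{otherwise,}\end{cases}
\qquad
H^*=\tfrac12\bigl(\sqrt{\ln d}+\sqrt{\ln\kappa}\bigr)^2 .
\]
Algorithm~\ref{alg:main} outputs $\tilde h\in\{0,\dots,n\}^d$ with $\|\tilde h\|_0=O(\kappa)$ and has the following properties. Hidden constants depend only on $\eta$.
\begin{itemize}
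\item[$\triangleright$] \textbf{Privacy Guarantee:} It is $\eps$-DP.
\item[$\triangleright$] \textbf{Utility Guarantee:} Its error is at most $((1+\eta)H+O(\lambda))/\eps$, both with probability at least $1-\beta$ and in expectation. In its offset variant, a data-independent integer is added to every entry of $\tilde h$, and the same holds with $H^*$ in place of $H$.
\item[$\triangleright$] \textbf{Running Time:} It runs in deterministic time $O(\min\{n,\ \eps n+\kappa^2\lambda\})$. It visits records in increasing order and stores $O(\kappa)$ words.
\end{itemize}
\end{theorem}

\paragraph{Remark.}
Theorem~\ref{thm:informal} is the case $\lambda=1$. Since $\ln d\le H\le2\ln d$, the error is always $O(\eps^{-1}\ln(d/\beta))$, and $\lambda=\Theta(\log n)$ recovers the high-probability guarantee of \cite{KLW}. If $\kappa<1$, the zero vector already has error at most $n<\Lambda/\eps$.

\paragraph{Roadmap.}
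Section~\ref{sec:overview} gives the algorithm and states four lemmas. Section~\ref{sec:proof} derives the theorem from them.

\subsection{Overview of the Algorithm}\label{sec:overview}

\paragraph{Parameters.}
Let $\xi=\eta/32$. Let $D$ be the least power of two with $D\ge8d$; elements above $d$ are dummies. Put $L=\lambda+\log_2D$. The block size $B$ is the largest power of two with
\[
B\le\max\Bigl\{1,\ \min\Bigl\{\frac\xi\eps,\ \frac{\xi^2L^2}{\eps^2n\lambda}\Bigr\}\Bigr\}.
\]
The sample size, the privacy budget for the sample, the sketch error and the sketch size are
\[
m=\lceil n/B\rceil,\qquad \eps_0=(1-\xi)B\eps,\qquad \theta=\lceil\xi L/(B\eps)\rceil,\qquad k=\lceil m/\theta\rceil .
\]
Let $q$ be the largest number of the form $2^{-j}$ with $q\le\xi\eps_0$, and set
\[
r=\lfloor(1-\xi)\eps_0/q\rfloor-1,\qquad G=\lambda+2\lceil\log_2n\rceil+5,\qquad\gamma=2^{-G}.
\]
Fix a rational $c_0\in[\ln2,(1+\xi)\ln2]$, and let $a=c_0\lceil\log_2(D/k)\rceil$ and $b=c_0\lceil\log_2(2k)\rceil$. A \emph{split} is a pair of positive integers with $r_1+r_2=r$. It determines
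\[
\rho_1=(1-q)^{r_1},\qquad \rho_2=(1-q)^{r_2},\qquad \tau=\frac1q+\Bigl\lceil\frac a{r_1q}\Bigr\rceil,\qquad p(z)=\min\{1,qz\}\,\rho_1^{(\tau-z)_+}.
\]
The selection probability $p$ is nondecreasing on $\N$, with $p(0)=0$ and $p(z)=1$ for $z\ge\tau$. Up to lower-order terms, the downward and upward errors will be
\[
E_-=\frac Bq\Bigl(\frac a{r_1}+\frac b{r_2}\Bigr),\qquad E_+=\frac Bq\cdot\frac b{r_1}.
\]
The algorithm uses the split that minimizes $\max\{E_-,E_+\}$. The offset variant minimizes $E_-+E_+$ and uses the offset $\lfloor(E_--E_+)/2\rfloor$.

\begin{lemma}[Parameters]\label{lem:param}
The following hold.
\begin{enumerate}
\item[(i)] $\Lambda\le L\le5\Lambda$, $B\eps\le1$, $mB\le2n$, and $\Lambda\le m=O(\min\{n,\eps n+\kappa^2\lambda\})$.
\item[(ii)] $\kappa/10\le k\le\min\{n,3\kappa/\xi\}$.
\item[(iii)] $30\le r=O(1)$, $B/q=O(1/\eps)$, $kL/q=O(m)$, and $G+\log_2(1/q)=O(L)$.
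\item[(iv)] $(1-q)^{-(r+1)}\le e^{\eps_0}$ and $(r-2)q\ge(1-6\xi)B\eps$.
\end{enumerate}
\end{lemma}

To \emph{abort} means to return the zero vector.

\begin{algorithm}[ht]
\caption{Sparse Histogram}\label{alg:main}
\begin{algorithmic}[1]
\State Regard the dataset as padded to length $mB$ with copies of the dummy $D$.
\State Pick one record uniformly from each block of $B$ consecutive records, giving a stream $y\in[D]^m$.
\State Compute the sketch $(c,\Delta)$ of $y$ with $k$ counters by Lemma~\ref{lem:time}; abort if that fails.\label{line:sketch}
\State Abort with probability $\gamma$, independently.\label{line:decoy}
\State Let $g_i=(c_i+\Delta-\theta)_+$ for $i\in[D]$, and let $v\gets\textsc{Release}(g)$.\label{line:release}
\State \Return $\tilde h_i=\min\{n,Bv_i\}$ for $i\in[d]$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\textsc{Release}$(g)$, for $g\in\N^D$ with $\|g\|_0\le k$ and $\|g\|_1\le m$}\label{alg:release}
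\begin{algorithmic}[1]
\State Let $t_i=(g_i-Y_i)_+$, with independent $Y_i\sim\Geo(\rho_2)$.\label{line:thin}
\State Draw $4(2k+G)$ uniform elements of $[D]$. List the first $2k$ distinct ones; abort if there are fewer.\label{line:list}
\State Put each $i\in\supp t$ into $I$ independently with probability $p(t_i)$.\label{line:select}
\State Let $S$ consist of $I$ and the first $2k-|I|$ listed elements outside $I$.\label{line:pad}
\State Let $v_i=(t_i-\tau)_++X_i$ for $i\in S$, with independent $X_i\sim\Geo(\rho_1)$, and $v_i=0$ for $i\notin S$.\label{line:value}
\State Abort if $\|v\|_1>m+2kG/q$; otherwise \Return $v$.\label{line:cap}
\end{algorithmic}
\end{algorithm}

\paragraph{A Sketch as Stable as a Histogram.}
One record can change all $k$ counters of a sketch. When it does, it changes $\Delta$ in the opposite direction, so $g$ is unaffected.

\begin{lemma}[Stability]\label{lem:stable}
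For a stream of length at most $m$ with histogram $f$, we have $\|g\|_0\le k$ and $f_i-\theta\le g_i\le f_i$ for all $i$. Inserting one element anywhere in a stream of length $m-1$ turns $g$ into $g$ or into $g+e_i$ for some $i$.
\end{lemma}

Hashing affects only whether the sketch is completed, never its value.

\begin{lemma}[Strict-Time Sketch]\label{lem:time}
There is a one-pass procedure with deterministic time $O(m)$ and $O(k)$ words that either returns the exact sketch of $y\in[D]^m$ or reports failure. For each $y$ it fails with probability at most $q\gamma$.
\end{lemma}

\paragraph{A One-Sided Blanket.}
Lines~\ref{line:list}--\ref{line:cap} of \textsc{Release} give a privacy inequality in one direction only. Line~\ref{line:thin} will supply the other direction.

\begin{lemma}[One-Sided Release]\label{lem:one}
Let $\nu_t$ be the output law of Lines~\ref{line:list}--\ref{line:cap} of \textsc{Release} for a fixed $t\in\N^D$. If $\|t+e_i\|_0\le k$, then $\rho_1\nu_{t+e_i}\le\nu_t$.
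\end{lemma}

The variables $X_i$ are unbounded, but Line~\ref{line:cap} is a function of $v$ alone and so is post-processing. A sampler may stop as soon as the running total exceeds the cap, without changing the output law. This gives exact noise in bounded time.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Sparsity follows from $|S|=2k$ and Lemma~\ref{lem:param}(ii).

\subsubsection{Privacy Guarantee}

\paragraph{Release.}
Let $\mu_g$ be the law of \textsc{Release}$(g)$. We claim that, whenever $g+e_i$ is a valid input,
\begin{equation}\label{eq:twosided}
\rho_2\,\mu_g\le\mu_{g+e_i}\le\rho_1^{-1}\mu_g .
\end{equation}
For the right inequality, use the same variables $Y_j$ on both inputs. The two thinned vectors are then equal or differ by $e_i$, and Lemma~\ref{lem:one} applies. For the left inequality, run on $g+e_i$ and condition on $Y_i\ge1$, which has probability $\rho_2$. Then $Y_i-1\sim\Geo(\rho_2)$, so the conditional output law is $\mu_g$.

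\paragraph{Sketch.}
Let $y,y'\in[D]^m$ differ in at most one position, with vectors $g,g'$. Delete that position to get a common stream with vector $g^\circ$. Lemma~\ref{lem:stable} and \eqref{eq:twosided} give
\[
\mu_g\le\rho_1^{-1}\mu_{g^\circ}\le(\rho_1\rho_2)^{-1}\mu_{g'}=(1-q)^{-r}\mu_{g'} .
\]
Let $w,w'$ be the probabilities of aborting in Lines~\ref{line:sketch}--\ref{line:decoy} of Algorithm~\ref{alg:main} on $y,y'$. By Lemma~\ref{lem:time}, both lie in $[\gamma,\ \gamma+(1-\gamma)q\gamma]$. Hence
\[
w\le(1+q)w'\le\frac{w'}{1-q},\qquad 1-w\le1-\gamma\le\frac{1-w'}{1-q}.
\]
Given $y$, Lines~\ref{line:sketch}--\ref{line:release} have output law $w\delta_0+(1-w)\mu_g$, where $\delta_0$ is the point mass at zero. So the laws on $y$ and $y'$ are within a factor $(1-q)^{-(r+1)}\le e^{\eps_0}$. The last line is post-processing.

\paragraph{Sampling.}
If $B=1$, then $\eps_0\le\eps$ and we are done. Otherwise $\eps_0\le B\eps\le\xi$. Take neighboring datasets and condition on the choices in all blocks except the one where they differ. Fix an output. Let $\pi_j$ be its probability on the first dataset when position $j$ of that block is picked, numbered so that the datasets differ at $j=1$. On the second dataset, $\pi_1$ is replaced by some $\pi_1'\le e^{\eps_0}\min_j\pi_j$. Therefore
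\[
\pi_1'-\pi_1\le(e^{\eps_0}-1)\min_j\pi_j\le\frac{\eps_0}{1-\eps_0}\cdot\frac1B\sum_j\pi_j\le\eps\sum_j\pi_j ,
\]
where the last step uses $\eps_0/(1-\eps_0)\le\eps_0/(1-\xi)=B\eps$. The probability of the output grows by a factor of at most $1+\eps\le e^\eps$.

\subsubsection{Utility Guarantee}

\paragraph{Aborts.}
Lines~\ref{line:sketch}--\ref{line:decoy} of Algorithm~\ref{alg:main} abort with probability at most $2\gamma$. In Line~\ref{line:list} of \textsc{Release}, each draw is new with probability at least $1-2k/D\ge3/4$ until the list is full. By Fact~\ref{fact:trials} that line aborts with probability at most $\gamma$. Since $\|t\|_1\le m$, Line~\ref{line:cap} aborts only if some $X_i\ge G/q$, which has probability at most $2k\gamma$. The total is at most $5n\gamma\le\beta/(6n)$.

\paragraph{Sampling error.}
Let $f$ be the histogram of $y$, and let $W=\max_{i\le d}|Bf_i-h_i|$. If $B=1$, then $W=0$. Suppose $B>1$. Each $f_i$ is a sum of independent indicators with mean $h_i/B$, so
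\[
\E W\le\Bigl(\sum_{i\le d}B^2\operatorname{Var}f_i\Bigr)^{1/2}\le B\sqrt m .
\]
One block changes $W$ by at most $B$. By Fact~\ref{fact:mcd}, $W\le2B\sqrt{m\lambda}$ except with probability $e^{-2\lambda}\le\beta/3$. By the choice of $B$, we have $2B\sqrt{m\lambda}\le2\sqrt{2nB\lambda}\le3\xi L/\eps$.

\paragraph{Noise.}
Regard the $k$ variables $Y_i$ needed for $\supp g$ and the $2k$ variables $X_i$ as drawn in advance. Let their maxima be $Y^*$ and $X^*$, and put
\[
Z=\Bigl(Y^*-\frac b{r_2q}\Bigr)_++\Bigl(X^*-\frac b{r_1q}\Bigr)_+ .
\]
As $b\ge\ln(2k)$, a union bound shows that each summand exceeds $z/q$ with probability at most $e^{-z}$. Hence $\E Z\le2/q$, and $Z\le2\ln(4/\beta)/q$ except with probability $\beta/2$.

\paragraph{Combining the errors.}
Suppose there is no abort. Every $i$ with $t_i\ge\tau$ is in $S$, so $g_i-Y^*-\tau\le v_i\le g_i+X^*$ for all $i$. With Lemma~\ref{lem:stable}, this gives, for all $i\le d$,
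\begin{equation}\label{eq:band}
-E_--F\le\tilde h_i-h_i\le E_++F,\qquad F=W+B\theta+2B/q+BZ .
\end{equation}
Capping the estimates at $n$ preserves both inequalities because $h_i\le n$. We have $B\theta\le\xi L/\eps+B$ and $B/q=O(1/\eps)$. Therefore
\begin{equation}\label{eq:F}
F\le\frac{4\xi L+O(\lambda)}{\eps}\le\frac{6\xi\ln d+O(\lambda)}{\eps},
\end{equation}
both in expectation and outside an event of probability $5\beta/6$. Adding the aborts, the failure probability is at most $\beta$. An abort causes error $O(n)$, also with the offset, so aborts add $O(1)$ to the expectation.

\paragraph{Choosing the split.}
Put $A_1=\ln(d/\kappa)>0$ and $A_2=\ln\kappa\ge0$. Lemma~\ref{lem:param}(ii) gives $a\le(1+\xi)A_1+O(1)$ and $b\le(1+\xi)A_2+O(1)$. For $\phi\in(0,1]$, consider the split with $r_1=\lceil\phi(r-2)\rceil$. It has $r_1\ge\phi(r-2)$ and $r_2\ge(1-\phi)(r-2)+1$. By Lemma~\ref{lem:param}(iii)--(iv) and $(1+\xi)/(1-6\xi)\le1+9\xi$,
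\[
\eps E_-\le(1+9\xi)\Bigl(\frac{A_1}\phi+\frac{A_2}{1-\phi}\Bigr)+O(1),\qquad
\eps E_+\le(1+9\xi)\frac{A_2}\phi+O(1),
\]
where $0/0$ is read as $0$.

If $d\ge\kappa^{3/2}$, take $\phi=\sqrt{A_1}/(\sqrt{A_1}+\sqrt{A_2})$. Then $A_1/\phi+A_2/(1-\phi)=H$. Also $A_1\ge A_2/2$ implies $A_2\le A_1+\sqrt{A_1A_2}$, which is equivalent to $A_2/\phi\le H$. If $d<\kappa^{3/2}$, take $\phi=1/2$; both expressions are then at most $2\ln d=H$. In either case the chosen split has $\eps\max\{E_-,E_+\}\le(1+9\xi)H+O(1)$. Since $H\ge\ln d$, the claim follows from \eqref{eq:band} and \eqref{eq:F}.

In the offset variant, \eqref{eq:band} bounds the error by $(E_-+E_+)/2+F+1$. Take $\phi=\sqrt{\ln d}/(\sqrt{\ln d}+\sqrt{A_2})$. As $A_1+A_2=\ln d$, we get $\eps(E_-+E_+)/2\le(1+9\xi)H^*+O(1)$. Since $H^*\ge\frac12\ln d$ and $21\xi\le\eta$, the claim follows again.

\subsubsection{Running Time}

By Lemma~\ref{lem:param}, it suffices to show time $O(m+kL/q)$ and memory $O(k)$.

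The parameters are computed in time $O(L)$ by repeated doubling and by trying all $O(1)$ splits. Sampling takes constant time per block, since $B$ is a power of two. The sample is fed directly to Lemma~\ref{lem:time}. Line~\ref{line:decoy} uses $G$ fair bits.

A coin with head probability $q$ uses $O(\log n)$ fair bits. A coin with tail probability $\rho_1$ or $\rho_2$ uses $O(1)$ such coins, so it is flipped exactly in constant time. The lines of \textsc{Release} then cost the following.
\begin{itemize}
\item Line~\ref{line:thin} needs at most $g_i$ flips to determine $t_i$, so at most $m$ in total.
\item Line~\ref{line:select} needs, for each of at most $k$ elements, one uniform integer in $[0,1/q)$ and at most $\tau=O(L/q)$ flips.
\item Lines~\ref{line:list} and~\ref{line:pad}, and the sorting of the output, use balanced search trees with $O(k)$ nodes. They take time $O((k+G)\log(2k))=O(kL)$.
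\item Lines~\ref{line:value}--\ref{line:cap} stop once the total exceeds the cap. Each tail adds one to the total and there are at most $2k$ heads, so they use $O(m+kG/q)$ flips.
\end{itemize}
Every step stores $O(k)$ words. \qed

\section{Lower Bounds}\label{sec:lb}

Throughout this section $d\ge n$ and $\eps\le1$. The algorithms may have unbounded computational power.

\subsection{The Leading Constant of the Error}

\begin{theorem}[Sharp Error]\label{thm:lb-error}
For each $\eta\in(0,1)$ there is $\kappa_0$ such that the following holds when $\kappa=\eps n/\ln(2d)\ge\kappa_0$. Every $\eps$-DP algorithm with expected error at most $\alpha$ on all datasets satisfies
\[
\alpha\ge(1-\eta)\frac{(\sqrt{\ln d}+\sqrt{\ln\kappa})^2}{2\eps}.
\]
If its outputs have at most $s$ nonzero entries, where $1\le s\le d/4$, then also
\[
\alpha\ge(1-\eta)\frac{(\sqrt{\ln(d/s)}+\sqrt{\ln\kappa})^2}{\eps}.
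\]
\end{theorem}

For $d\ge\kappa^{3/2}$, the second bound matches Theorem~\ref{thm:main} whenever $s=\kappa\,d^{o(1)}$. This includes the $O(n)$-sparse outputs of \cite{KLW} when $1/\eps=d^{o(1)}$. Both bounds follow from one lemma.

\begin{lemma}[Level Crossing]\label{lem:level}
Let $N\ge4$, $K\ge4N$, $\sigma\ge1$ and $1\le s\le d/4$ be integers with $N^2\sigma K\le n$. Call a set $S\subseteq[d]$ \emph{good} for a dataset if it contains every element of frequency at least $N\sigma$ and at most $s$ elements of frequency $0$. Suppose an $\eps$-DP algorithm $\cA$ outputs a good set with probability at least $\zeta>0$ on every dataset. Then
\[
\eps\sigma\ge\frac{(\sqrt{\ln(d/s)}+\sqrt{\ln K})^2}{N+1}-C_0,\qquad C_0=\ln(N/\zeta)+(N+1)\ln(32N).
\]
\end{lemma}

\begin{proof}
Shuffling the records first preserves the hypotheses. So we may assume that the law of $\cA$ depends only on the histogram.

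\emph{Step 1: a crossing level.}
Partition $[d-1]$ uniformly at random into $V_0,\dots,V_N$ with $|V_1|=\dots=|V_N|=K$. Let $h$ give frequency $j\sigma$ to each element of $V_j$, and assign the remaining records to element $d$. Since $NK\le n/4$, we have $|V_0|\ge d/2$.

A good set contains at most half of $V_0$ and all of $V_N$. Hence it \emph{crosses} at some $\ell\in[N]$: it contains at most half of $V_{\ell-1}$ and at least half of $V_\ell$. Fix $\ell$ such that $\cA(h)$ is good and crosses at $\ell$ with probability at least $\zeta/N$, over the partition and the algorithm. Put $u=N+1-\ell$.

\emph{Step 2: moving records.}
Choose independently a uniform $u$-subset $U\subseteq V_\ell$ and a uniform $\ell$-subset $U'\subseteq V_{\ell-1}$. Obtain $h'$ from $h$ by lowering the frequencies in $U$ to $0$ and raising those in $U'$ to $N\sigma$. The first change frees $u\ell\sigma$ records, and the second uses exactly that many. So $h$ and $h'$ are $u\ell\sigma$ replacements apart.

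Let $P=\{i<d:h'_i=0\}$ and $Q=\{i<d:h'_i=N\sigma\}$. For an output $S$, define the event
\[
\cE:\qquad U\subseteq S,\qquad |S\cap P|\le s+N,\qquad Q\setminus S=U' .
\]

\emph{Step 3: the event on $h$.}
Let $S\sim\cA(h)$. Given the partition, $S$ is independent of $(U,U')$. If $S$ is good, $U\subseteq S$ and $U'\cap S=\emptyset$, then $\cE$ holds, because $P\subseteq V_0\cup U$ and $U'\subseteq Q\subseteq V_N\cup U'$. Suppose $S$ crosses at $\ell$, and draw the $N+1$ elements of $U$ and $U'$ one at a time. Every level has at least $4N$ elements, so each draw lands on the required side of $S$ with probability at least $1/4$. Thus
\[
\Pr_{S\sim\cA(h)}[\cE]\ge\frac\zeta N\,4^{-(N+1)} .
\]

\emph{Step 4: the event on $h'$.}
Let $S\sim\cA(h')$. The law of $(h',U,U')$ is invariant under permutations of $[d-1]$. Hence, given $h'$, the sets $U$ and $U'$ are independent uniform subsets of $P$ and $Q$ of sizes $u$ and $\ell$. They are also independent of $S$ given $h'$. We have $|P|\ge d/4$ and $|Q|\ge K/2$, so
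\[
\Pr_{S\sim\cA(h')}[\cE]\le\Bigl(\frac{s+N}{|P|}\Bigr)^u\binom{|Q|}{\ell}^{-1}
\le\Bigl(\frac{8Ns}d\Bigr)^u\Bigl(\frac{2N}K\Bigr)^\ell .
\]

\emph{Step 5: comparison.}
Apply group privacy for each fixed partition and pair $(U,U')$, and average. The probability in Step 3 is at most $e^{\eps u\ell\sigma}$ times that in Step 4. Taking logarithms gives $\eps u\ell\sigma\ge u\ln(d/s)+\ell\ln K-C_0$. Therefore
\[
\eps\sigma\ge\frac{\ln(d/s)}\ell+\frac{\ln K}u-C_0 .
\]
The Cauchy--Schwarz inequality and $\ell+u=N+1$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-error}]
We may assume $\alpha\le4\eps^{-1}\ln d$, since $\kappa\le d$. Put $\zeta=\eta/4$, $N=\lceil4/\eta\rceil$ and $\alpha'=\alpha/(1-\zeta)$. By Markov's inequality, the error is at most $\alpha'$ with probability at least $\zeta$.

For the first bound take $S=\{i:\tilde h_i>\alpha'\}$, $w=2\alpha'$ and $s=1$. For the second take $S=\supp\tilde h$ and $w=\alpha'$. In both cases, error at most $\alpha'$ implies that $S$ contains all elements of frequency above $w$ and at most $s$ elements of frequency $0$.

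Let $\sigma=\lfloor w/N\rfloor+1$ and $K=\lfloor n/(N^2\sigma)\rfloor$. Then $N\sigma>w$ and $\sigma=O(\eps^{-1}\ln d)$. So $K\ge\max\{4N,\kappa^{1-\zeta}\}$ once $\kappa_0$ is large. Lemma~\ref{lem:level} and $w\ge N(\sigma-1)$ give
\[
\eps w\ge\frac N{N+1}(1-\zeta)\bigl(\sqrt{\ln(d/s)}+\sqrt{\ln\kappa}\bigr)^2-N(C_0+1).
\]
The square is at least $\ln\kappa_0$. For large $\kappa_0$, the last term is therefore at most $\zeta$ times the square. Together with the passage from $\alpha'$ to $\alpha$, we incur four relative losses, each at most $\eta/4$.
\end{proof}

\subsection{Time, Sparsity and Memory}

\begin{theorem}[Resources]\label{thm:lb-time}
Fix $C\ge1$. Let $\beta\le1/16$, $\Lambda=\ln(d/\beta)$ and $\kappa=\eps n/\Lambda\ge64C$. Suppose an $\eps$-DP algorithm has error at most $\alpha=C\Lambda/\eps$ with probability at least $1-\beta$ on every dataset. Then, with constants depending only on $C$:
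\begin{enumerate}
\item[(a)] In the worst case it reads $\Omega(\min\{n,\ \eps n+\kappa^2\ln(1/\beta)\})$ records, even if it reads adaptively.
\item[(b)] Some output has $\Omega(\kappa)$ nonzero entries.
\item[(c)] If it makes one pass and then writes its output, it uses $\Omega(\kappa\ln(d/\kappa))$ bits of memory.
\end{enumerate}
\end{theorem}

By Markov's inequality, the theorem with $\beta=1/16$ covers expected error $O(\eps^{-1}\ln d)$.

\begin{proof}
Let the algorithm read at most $T\le n$ records. We may assume it reads exactly $T$ distinct ones. Fix $i\ne1$, and let $\Pr_p$ refer to a dataset whose records are independently $i$ with probability $p$ and $1$ otherwise. The values read are then independent with this same law, whichever positions are chosen. Let $\kl$ be the Kullback--Leibler divergence between Bernoulli laws. For any output event $\cE$, data processing gives
\begin{equation}\label{eq:kl}
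T\kl(p,p')\ge\kl\bigl(\Pr\nolimits_p[\cE],\Pr\nolimits_{p'}[\cE]\bigr)\ge\Pr\nolimits_p[\cE]\ln\frac1{\Pr_{p'}[\cE]}-\ln2 .
\end{equation}
Note that $d\ge n\ge64$, so $\alpha\ge\Lambda\ge10\ln2$.

\emph{The cost of privacy.}
For $i\ne1$, let $\cE_i$ be the event that $\tilde h_i>\alpha$ and $\tilde h_j\le\alpha$ for all $j\notin\{1,i\}$. These events are disjoint, and each is a failure on the all-ones dataset. Fix $i$ for which $\cE_i$ has probability at most $\beta/(d-1)\le2e^{-\Lambda}$ there.

Put $p=4\alpha/n\le1/16$ and $p'=p/(32C)$. Under $\Pr_p$, Chebyshev's inequality gives $h_i>2\alpha$ except with probability $1/\alpha$. So $\Pr_p[\cE_i]\ge2/3$. Under $\Pr_{p'}$, group privacy gives
\[
\Pr\nolimits_{p'}[\cE_i]\le2e^{-\Lambda}\,\E e^{\eps h_i}\le2e^{-\Lambda}e^{2\eps p'n}=2e^{-3\Lambda/4}.
\]
The right side of \eqref{eq:kl} is thus at least $\Lambda/2-\frac53\ln2\ge\Lambda/3$. Since $\kl(p,p')\le p\ln(32C)$, we get $T\ge\eps n/(12C\ln(32C))$.

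\emph{The cost of estimation.}
Let $\alpha'=\max\{\alpha,\sqrt{n\ln(1/\beta)}\}$, which is at most $n/8$. Take $i=2$, $p=\frac12+2\alpha'/n$ and $p'=\frac12-2\alpha'/n$, and let $\cE$ be the event $\tilde h_2>n/2$. By Fact~\ref{fact:mcd} and accuracy, $\Pr_p[\cE]\ge1-2\beta$ and $\Pr_{p'}[\cE]\le2\beta$. The right side of \eqref{eq:kl} is then at least $\frac13\ln(1/\beta)$. Also
\[
\kl(p,p')\le\frac{(p-p')^2}{p'(1-p')}\le\frac{256}3\Bigl(\frac{\alpha'}n\Bigr)^2 .
\]
Hence $T\ge\min\{n,\ \kappa^2\ln(1/\beta)/C^2\}/256$. The larger of our two bounds on $T$ proves (a).

\emph{Sparsity and memory.}
Let $j=\lfloor n/(\lfloor2\alpha\rfloor+1)\rfloor$, so that $j=\Theta(\kappa)$ and $j\le\kappa/2$. For a $j$-subset $J$ of $\{2,\dots,d\}$, give each element of $J$ frequency $\lfloor2\alpha\rfloor+1$, and assign the remaining records to $1$. An accurate output satisfies $J=\{i\ge2:\tilde h_i>\alpha\}$, which proves (b).

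Suppose the output is generated from an $M$-bit final state and fresh coins. Summed over all $J$, the probability of recovering $J$ is at most $2^M$, as each state contributes at most $1$. So $2^M\ge(1-\beta)\binom{d-1}j\ge\frac12(d/\kappa)^j$, which proves (c).
\end{proof}

\appendix

\section{Proofs for Section~\ref{sec:alg}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:param}]
(i) We have $\Lambda\le L\le\Lambda/\ln2+4$ and $\Lambda\ge\ln4$, so $L\le5\Lambda$. By definition $B\le1/\eps$, and $1/\eps\le n$ because $\kappa\ge1$. Hence $mB\le2n$ and $m\ge\eps n\ge\Lambda$. As $B$ exceeds half of its defining bound,
\[
m\le2n/B\le4\max\{\eps n/\xi,\ \kappa^2\lambda/\xi^2\}.
\]
Also $m\le n$.

(ii) We have $\xi L/(B\eps)\le\theta\le2L/(B\eps)$ and $n\le mB\le2n$. So $\kappa/10\le k\le1+2\kappa/\xi\le3\kappa/\xi$. Also $k\le m\le n$.

(iii) We have $1/\xi\le\eps_0/q<2/\xi$. This gives the bounds on $r$, and $1/q=O(1/(B\eps))$. Then $kL/q=O(\kappa\Lambda/(B\eps))=O(m)$. The last claim uses $1/q=O(n)$ and $n\le d$.

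(iv) Since $q\le\xi$, we have $-(r+1)\ln(1-q)\le(r+1)q/(1-\xi)\le\eps_0$. Finally,
\[
(r-2)q\ge(1-\xi)\eps_0-4q\ge(1-5\xi)\eps_0\ge(1-6\xi)B\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
By \eqref{eq:mg}, $\Delta\le m/k\le\theta$. Hence $f_i-\theta\le g_i\le c_i\le f_i$, and $\supp g\subseteq\supp c$.

For the second claim, let $(c,\Delta)$ and $(c',\Delta')$ be the states without and with the inserted element. We show that from the insertion onward one of the following holds. This invariant is due to Lebeda and T\v etek \cite{LT}.
\begin{itemize}
\item[(A)] $\Delta'=\Delta$ and $c'=c+e_i$ for some $i$.
\item[(B)] $\Delta'=\Delta+1$, $\|c\|_0=k$ and $c'=c-1_{\supp c}$.
\end{itemize}
At the insertion the states are equal and only the primed run makes a step. This gives (A) if no subtraction occurs and (B) otherwise. Now let both runs process an element $z$.

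Suppose (A) holds, and let $\hat c=c+e_z$. If $\|\hat c+e_i\|_0\le k$, neither run subtracts and (A) persists. If $\|\hat c\|_0=k+1$, then $\hat c+e_i$ has the same support, since it has at most $k+1$ nonzero entries. Both runs subtract the same vector and (A) persists. Otherwise $\|\hat c\|_0=k$ and $i\notin\supp\hat c$. Only the primed run subtracts, which gives (B).

Suppose (B) holds. If $z\in\supp c$, neither run subtracts and (B) persists. If $z\notin\supp c$, the unprimed run subtracts and reaches the old state $(c',\Delta')$. The primed run makes one step from that same state. As at the insertion, (A) or (B) results.

At the end, (A) gives $g'\in\{g,g+e_i\}$. Under (B), $c'_i+\Delta'=c_i+\Delta$ for $i\in\supp c$. Outside $\supp c$ both $g$ and $g'$ vanish, since $\Delta,\Delta'\le\theta$. So $g'=g$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Process $y$ in $\lceil m/k\rceil$ batches of at most $k$ elements. For each batch, list its elements together with $\supp c$, which gives at most $2k$ keys.

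A \emph{trial} draws a fresh function from Fact~\ref{fact:hash}, with $w=2\log_2D$ and $16k^2\le2^\ell<32k^2$. It sorts the list by hash value with two rounds of counting sort. It succeeds if adjacent entries with equal hash values always have equal keys. A trial takes time and memory $O(k)$. There are fewer than $2k^2$ pairs of keys, so it succeeds with probability at least $3/4$.

Repeat trials until one succeeds. The sorted list then assigns names in $[2k]$ to the distinct keys. Run the sketch on the batch using an array indexed by these names, keeping track of the number of nonzero counters. An element costs $O(1)$, and a subtraction round costs $O(k)$. By \eqref{eq:mg}, these costs total $O(m)$ over the stream. The resulting state is exactly that of the sketch.

Allow $4(\lceil m/k\rceil+G+\log_2(1/q))$ trials over all batches together, and report failure if they run out. By Fact~\ref{fact:trials}, this has probability at most $e^{-2(G+\log_2(1/q))}\le q\gamma$. The trials take total time $O(m+kL)=O(m)$.
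\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
The abort in Line~\ref{line:list} does not depend on $t$, and Line~\ref{line:cap} is post-processing. So it suffices to compare the laws of $(S,v)$ given that the list is full. By symmetry, $S$ is then a uniform $2k$-subset of $[D]$ containing $I$.

\emph{Case 1: $t_i\ge\tau$.}
On both inputs $p=1$ at $i$, so $S$ has the same law and contains $i$. Only $v_i$ changes, by a shift of one. The claim follows from $\rho_1\Pr[X_i=z-1]\le\Pr[X_i=z]$, which holds for all integers $z$.

\emph{Case 2: $t_i<\tau$.}
Now $(t_i+1-\tau)_+=(t_i-\tau)_+=0$, so the law of $v$ given $S$ is the same on both inputs. It remains to compare the laws of $S$. Write $p=p(t_i)$ and $p'=p(t_i+1)$. Then
\begin{equation}\label{eq:ramp}
\rho_1p'-p=\rho_1^{\tau-t_i}\bigl(\min\{1,q(t_i+1)\}-\min\{1,qt_i\}\bigr)\le q\,\rho_1^{\tau-1/q}\le(1-\rho_1)\frac kD .
\end{equation}
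The first inequality holds because the bracket is $q$ for $t_i<1/q$ and $0$ otherwise. The second uses $q\le1-\rho_1$ and $\rho_1^{\tau-1/q}\le e^{-a}\le k/D$.

Condition on $J=I\setminus\{i\}$, which has the same law on both inputs and size less than $k$. For a $2k$-set $S_0\supseteq J$, on input $t$,
\[
\Pr[S=S_0\mid J]=\frac{1+p(R-1)}{\binom{D-|J|}{2k-|J|}},\qquad
R=\begin{cases}\dfrac{D-|J|}{2k-|J|}&\text{if }i\in S_0,\\[2mm] 0&\text{otherwise.}\end{cases}
\]
On input $t+e_i$ the same formula holds with $p'$ in place of $p$. Note that $R\le D/k$. If $R\le1$, the probability does not increase, since $p'\ge p$. If $R>1$, then \eqref{eq:ramp} gives
\[
\rho_1\bigl(1+p'(R-1)\bigr)-\bigl(1+p(R-1)\bigr)=(\rho_1p'-p)(R-1)-(1-\rho_1)\le0 .
\]
Averaging over $J$ completes the proof.
\end{proof}

\section{Related Work}\label{app:related}

\paragraph{Sparse Histograms.}
Cormode et al.~\cite{CPST} simulate thresholded noise on the empty coordinates by binomial sampling. Balcer and Vadhan \cite{BV} give the first strict-time construction, and a sparse lower bound that is tight up to a constant factor. We take two ideas from Kerschbaum, Lee and Wu \cite{KLW}: padding the selected set to a fixed size with random elements, and hiding hashing failures behind deliberate ones. Their algorithm spends budget separately on selection and on values, and it samples noise by purifying an approximate distribution. It has one advantage over ours: the counts it reports carry no sketching or sampling error.

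\paragraph{Streaming.}
Lebeda and T\v etek \cite{LT} obtain pure DP with error $n/(k+1)+O(\eps^{-1}\ln d)$ from $k$ counters. The $O(\kappa)$ sketch size is therefore theirs, as is the invariant behind Lemma~\ref{lem:stable}. Their post-processing has sensitivity $2$ per insertion. Ours uses the public length to get sensitivity $1$ with a known sign, which the sharp constant requires. Holland \cite{Holland} proves related stability properties for SpaceSaving under approximate DP. Parts (b) and (c) of Theorem~\ref{thm:lb-time} are standard counting arguments.

\paragraph{One-Sided Noise.}
One-sided exponential and geometric noise appears in relaxed privacy definitions \cite{OSDP,ADP}. Ghazi et al.~\cite{GKKMS} turn one-sided guarantees into two-sided ones by subsampling, and Line~\ref{line:thin} of \textsc{Release} plays a similar role. The law of a thinned count is that of a sample-and-hold counter \cite{EV}. We are not aware of earlier work that determines the leading constant for histograms under replacement.

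\paragraph{Sampling.}
Amplification by subsampling goes back to \cite{KLNRS}. Bharadwaj and Cormode \cite{BC} use sampling to obtain approximate DP histograms. The estimation term in Theorem~\ref{thm:lb-time}(a) is the classical bound of \cite{CEG}. The $\eps n$ term combines the packing method of \cite{HT,BBKN} with a bound on the information in the records read. Blocki et al.~\cite{BFGM} show, for a different problem, that privacy can rule out sublinear time.

\end{document}
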